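# Good reduction of abelian varieties with compact factors: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a number field such that every $\mathbb Q$-simple factor of its adjoint Mumford–Tate group has a compact factor over $\mathbb R$. Vasiu proved that $A$ has potentially good reduction at all finite places. We give a short proof. For each simple factor we change the complex structure on a subspace of the homology of a power of $A$. The resulting abelian variety has a tangent space that excludes toric reduction, and it controls the monodromy of $A$ in that factor. The proof uses no Shimura varieties, compactifications, $p$-adic Hodge theory, or classification of simple groups. We also recover the projectivity of the associated integral models.

**Key words:** abelian varieties, good reduction, Mumford–Tate groups, integral models.

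**MSC 2020:** 11G10, 11G18, 14K15.

## §1. Introduction

Fix a number field $E\subset\mathbb C$ and an abelian variety $A$ over $E$. Put $V:=H_1(A(\mathbb C),\mathbb Q)$. The identification $V_{\mathbb R}=\operatorname{Lie}(A_{\mathbb C})$ gives a complex structure $J$ on $V_{\mathbb R}$. The Mumford–Tate group $H_A$ is the smallest algebraic $\mathbb Q$-subgroup of $\mathrm{GL}_V$ whose real points include all nonzero operators $a+bJ$ with $a,b\in\mathbb R$. It is connected and reductive.

**1.1. Definition** ([20])**.** A connected reductive group $G$ over $\mathbb Q$ *has compact factors* if every $\mathbb Q$-simple factor of $G^{\mathrm{ad}}$ acquires a compact simple factor over $\mathbb R$. The same is said of $A$ when it holds for $H_A$.

Morita [13] conjectured that $A$ has potentially good reduction everywhere whenever $H_A^{\mathrm{ad}}$ is anisotropic over $\mathbb Q$. Our purpose is to give a simple proof of the following case, which is the main theorem of [20].

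**1.2. Basic Theorem** (Vasiu)**.** *If $A$ has compact factors, then for some finite extension $E_1$ of $E$ the variety $A_{E_1}$ is the generic fibre of an abelian scheme over the ring of integers of $E_1$.*

Morita treated certain abelian varieties of PEL type, and Lan [10] later gave a uniform proof for that type. Noot [16] and Paugam [17] obtained cases outside it by studying unipotent elements in Galois representations.

Vasiu's proof of Theorem 1.2 attaches an auxiliary abelian variety to each simple factor of $H_A^{\mathrm{ad}}$ and each prime $p$. It is built by Deligne's method ([3], Proposition 2.3.10), which goes through the Dynkin types one by one. Its good reduction is proved on a toroidal compactification, by computing slopes of $F$-isocrystals with Fontaine's theory.

The whole conjecture is now known. Lee's proof [11] takes Theorem 1.2 as an input. Madapusi Pera's proof [12] is independent of it and free of case distinctions. It rests on a description of the boundary of integral toroidal compactifications, obtained from logarithmic Dieudonné theory, $p$-adic comparison theorems and rigid geometry. We do not reprove the whole conjecture here.

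We keep the plan of [20]: treat one simple factor at a time, find an auxiliary variety $B$ on which a CM field acts, and let that field act on the toric part of the reduction. Supplying the complex structure at the compact places from a CM field is an idea of Deligne's construction; compare also the half twists of [6]. Transferring good reduction from $B$ to $A$ is an idea of Paugam [17]. The simplification comes from three changes.

1. We cut $B$ out of copies of $V$ itself. A commutator computation (Lemma 3.3) replaces the classification of symplectic representations, and one $B$ serves for all primes.
2. We read the good reduction of $B$ from $\operatorname{Lie}(B)$ (Lemma 2.4). This replaces the slope computation and the compactifications.
3. We compare $A$ and $B$ over a $p$-adic field. Thus $B$ need not be descended to a number field, and canonical models are not required.

The general theorems we quote are stated in Subsection 2.2. The deepest is Deligne's theorem on absolute Hodge cycles, which is already an input to [17], and through it to [20] and [11].

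Section 2 contains the preliminaries and Section 3 constructs $B$. Theorem 1.2 is proved in Subsection 4.1. Corollary 4.3 derives its reformulation in [20] in terms of projective integral models.

## §2. Preliminaries

After fixing notation we state the four classical results that we use. We then prove two lemmas of a standard kind, one on simple ideals and one on good reduction.

**2.1. Notations and conventions.** A field as a subscript denotes extension of scalars. A $p$-adic field is a finite extension of $\mathbb Q_p$. Subfields of an endomorphism algebra contain its identity. An operator $x$ is *skew* for a bilinear form $\beta$ if $\beta(xu,v)=-\beta(u,xv)$ for all $u,v$.

A *polarization* of $(V,J)$ is an alternating form $\psi:V\times V\to\mathbb Q$ such that $J$ is skew for $\psi_{\mathbb R}$ and $\psi(u,Ju)>0$ for all nonzero $u\in V_{\mathbb R}$. We fix one. Then
$$\langle u,v\rangle:=\psi(u,Jv)$$
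is an inner product on $V_{\mathbb R}$.

We also fix a connected reductive $\mathbb Q$-group $G$ with $H_A\subseteq G\subseteq\mathrm{GSp}(V,\psi)$. For Theorem 1.2 one takes $G=H_A$; the extra freedom is used only in Corollary 4.3. Put
$$\mathfrak g:=\operatorname{Lie}(G^{\mathrm{der}})\subseteq\mathfrak{sp}(V,\psi).$$
The operator $J$ lies both in $G(\mathbb R)$ and in $\operatorname{Lie}(G_{\mathbb R})$. Hence every ideal of $\mathfrak g_{\mathbb R}$ or $\mathfrak g_{\mathbb C}$ is stable under $x\mapsto JxJ^{-1}$ and under $x\mapsto[J,x]$. Since $J^2=-1$, every commutator $[J,x]$ anticommutes with $J$.

**2.2. Classical results.**

**(a)** (Riemann; see [14], Chapter I.) Let $U$ be a finite-dimensional $\mathbb Q$-vector space and $J'$ a complex structure on $U_{\mathbb R}$. Suppose that $(U,J')$ has a polarization. Then the quotient $B$ of $(U_{\mathbb R},J')$ by a lattice of $U$ is an abelian variety, and $\operatorname{End}(B)\otimes\mathbb Q$ consists of the endomorphisms of $U$ that commute with $J'$.

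**(b)** (Grothendieck, Néron–Ogg–Shafarevich; see [8], Exp. IX, 3.5 and 3.6, [19], Theorem 1, and [1], §7.4.) An abelian variety over a number field or a $p$-adic field acquires semiabelian reduction at all finite places over some finite extension. Over a $p$-adic field, let $\ell\ne p$. If the reduction is semiabelian, then inertia acts unipotently on the $\ell$-adic Tate module. The reduction is good if and only if inertia acts trivially, and if and only if it is semiabelian with trivial toric part.

**(c)** (Rigidity of tori; see [5], Exp. IX, Theorems 3.2 and 3.6.) Let $\mathcal B$ be a smooth commutative group scheme over an Artinian local ring with residue field $k$. Every homomorphism $\mathbb G_{m,k}\to\mathcal B_k$ lifts uniquely to a homomorphism $\mathbb G_m\to\mathcal B$.

**(d)** (Deligne; see [4], 2.9, 2.11 and §3.) Let $C$ be an abelian variety over a subfield $L$ of $\mathbb C$, and let $\overline L$ be the algebraic closure of $L$ in $\mathbb C$. Some open subgroup of $\operatorname{Gal}(\overline L/L)$ acts on the rational Tate module $H_1(C(\mathbb C),\mathbb Q)\otimes\mathbb Q_\ell$ through $H_C(\mathbb Q_\ell)$.

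Statement (d) is usually given for finitely generated $L$. The general case follows because $C$ has a model over a finitely generated subfield $L_0\subseteq L$, and the restriction map $\operatorname{Gal}(\overline L/L)\to\operatorname{Gal}(\overline{L_0}/L_0)$ is continuous.

**2.3. Lemma.** **(a)** *Every simple ideal of $\mathfrak g_{\mathbb C}$ is stable under complex conjugation.*

**(b)** *A simple ideal of $\mathfrak g_{\mathbb R}$ is compact if and only if it commutes with $J$.*

*Proof.* Extend $\langle\ ,\ \rangle$ to a Hermitian form on $V_{\mathbb C}$. An element $x\in\mathfrak g_{\mathbb C}$ is skew for $\psi$, so its adjoint is $x^*=-J\bar xJ^{-1}$.

(a) Suppose that a simple ideal $\mathfrak a$ differs from $\bar{\mathfrak a}$. Then each $x\in\mathfrak a$ commutes with $x^*\in\bar{\mathfrak a}$, and is therefore diagonalizable. This is impossible, since $\mathfrak a$ contains nonzero nilpotent elements.

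(b) If a simple ideal $\mathfrak a\subseteq\mathfrak g_{\mathbb R}$ commutes with $J$, then $x^*=-x$ for all $x\in\mathfrak a$, so $\mathfrak a$ is compact. Conversely, if $\mathfrak a$ is compact, its elements have purely imaginary eigenvalues. An element $x\in[J,\mathfrak a]\subseteq\mathfrak a$ anticommutes with $J$, so it also satisfies $x^*=x$. Hence $x=0$. $\square$

The next lemma uses an argument familiar from moduli problems of PEL type; compare [10] and [9], §7.1.

**2.4. Lemma.** *Let $B$ be an abelian variety over a $p$-adic field $L$, and let $K\subseteq\operatorname{End}(B)\otimes\mathbb Q$ be a number field. Suppose that some embedding $K\to\overline L$ does not occur in the representation of $K$ on $\operatorname{Lie}(B)_{\overline L}$. Then $B$ has potentially good reduction.*

*Proof.* Enlarge $L$ so that $B$ has semiabelian reduction with split toric part $T$. Let $O$ be the ring of integers of $L$, with maximal ideal $\mathfrak m$ and residue field $k$. Let $\mathcal B$ be the Néron model of $B$. The ring $\operatorname{End}(B)$ acts on $\mathcal B$, and hence on the cocharacter lattice $Y:=\operatorname{Hom}(\mathbb G_{m,k},\mathcal B_k)$ of $T$.

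By 2.2 (c) we have $Y=\operatorname{Hom}(\mathbb G_{m,O/\mathfrak m^n},\mathcal B_{O/\mathfrak m^n})$ for every $n\ge1$. Differentiating and passing to the limit gives an $\operatorname{End}(B)$-equivariant map of finite free $O$-modules
$$Y\otimes_{\mathbb Z}O\longrightarrow\operatorname{Lie}(\mathcal B).$$
It is injective, because modulo $\mathfrak m$ it is the inclusion $\operatorname{Lie}(T)\subseteq\operatorname{Lie}(\mathcal B_k)$.

Now $Y\otimes\mathbb Q$ is a $K$-vector space. If it were nonzero, every embedding of $K$ would occur in $Y\otimes\overline L$, and so in $\operatorname{Lie}(B)_{\overline L}$. Therefore $T$ is trivial. $\square$

## §3. A construction

In this section $\mathfrak h$ is a simple ideal of $\mathfrak g$ such that $\mathfrak h_{\mathbb R}$ has a compact simple ideal.

**3.1. Theorem.** *There is a complex abelian variety $B$, with homology $U=H_1(B(\mathbb C),\mathbb Q)$ and complex structure $J'$ on $U_{\mathbb R}$, that has the following two properties.*

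**(a)** *The algebra $\operatorname{End}(B)\otimes\mathbb Q$ contains a number field $K$ such that some embedding $K\to\mathbb C$ does not occur in $\operatorname{Lie}(B)$.*

**(b)** *There is an injective $\mathbb Q$-linear map $\rho:\mathfrak h\to\operatorname{End}_{\mathbb Q}(U)$ such that $\rho([J,x])=[J',\rho(x)]$ for all $x\in\mathfrak h_{\mathbb R}$.*

We define $U$ and $J'$ in Subsection 3.2. Properties (a) and (b) will follow directly from the definitions. The main point is to find a polarization, and Lemma 3.3 serves that purpose.

**3.2. The space $U$ and its complex structure.** The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes the simple ideals of $\mathfrak h_{\overline{\mathbb Q}}$ transitively. Let $F$ be the field of definition of one of them, and let $\mathfrak s\subseteq\mathfrak h_F$ be the corresponding ideal. Then $\tau\mapsto\mathfrak s\otimes_{F,\tau}\mathbb C$ is a bijection from the embeddings $F\to\mathbb C$ to the simple ideals of $\mathfrak h_{\mathbb C}$. By Lemma 2.3 (a), the field $F$ is totally real.

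For an $F$-vector space $W$ and an embedding $\tau:F\to\mathbb R$, write $W_\tau:=W\otimes_{F,\tau}\mathbb R$. Thus $W\otimes_{\mathbb Q}\mathbb R=\bigoplus_\tau W_\tau$. The decomposition of $\mathfrak h_{\mathbb R}$ into simple ideals is $\bigoplus_\tau\mathfrak s_\tau$. Call $\tau$ *compact* if $\mathfrak s_\tau$ is compact. By hypothesis at least one $\tau$ is compact.

Let $M:=\mathfrak sV_F$ be the span of the vectors $xv$ with $x\in\mathfrak s$ and $v\in V_F$. Define
$$U:=M\oplus M,\qquad \iota(u,v):=(-v,u),\qquad K:=F[\iota]\cong F(\sqrt{-1}).$$
The Lie algebra $\mathfrak s$ acts diagonally on $U$ and commutes with $K$. Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, we have $\mathfrak sU=U\neq0$.

The subspace $M_\tau=\mathfrak s_\tau V_{\mathbb R}$ of $V_{\mathbb R}$ is stable under $J$, because $Jxv=xJv+[J,x]v$. So $J$ acts diagonally on $U_\tau$ and commutes with $\iota$. We define a complex structure $J'$ on $U_{\mathbb R}=\bigoplus_\tau U_\tau$ by
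$$J'|_{U_\tau}:=\begin{cases}\iota&\text{if $\tau$ is compact,}\\ J&\text{otherwise.}\end{cases}$$
It commutes with $K$.

The following lemma is a form of Satake's observation that an irreducible constituent of a symplectic representation involves at most one noncompact factor ([18]; see also [3], §1.3).

**3.3. Lemma.** *If $c\in\operatorname{End}_{\mathbb R}(U_\tau)$ commutes with $\mathfrak s_\tau$ and with $\iota$, then it commutes with $J'$.*

*Proof.* This is clear for compact $\tau$. Suppose that $\tau$ is not compact, and put $d:=Jc-cJ$. Since $[J,\mathfrak s_\tau]\subseteq\mathfrak s_\tau$, the Jacobi identity shows that $d$ commutes with $\mathfrak s_\tau$. Hence
$$\mathfrak a:=\{x\in\mathfrak s_\tau: dx=0\text{ on }U_\tau\}$$
is an ideal of $\mathfrak s_\tau$.

By Lemma 2.3 (b) there is a nonzero $x\in[J,\mathfrak s_\tau]$. It anticommutes with $J$, so $Jx=\frac12[J,x]$ also lies in $\mathfrak s_\tau$. Thus $c$ commutes with both $x$ and $Jx$, and
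$$dx=Jcx-cJx=Jxc-Jxc=0.$$
Therefore $\mathfrak a\ne0$, and $\mathfrak a=\mathfrak s_\tau$ by simplicity. As $\mathfrak s_\tau U_\tau=U_\tau$, we get $d=0$. $\square$

**3.4. The proof of Theorem 3.1.** Let $P$ be the $F$-vector space of alternating $F$-bilinear forms $U\times U\to F$ for which $\iota$ and all elements of $\mathfrak s$ are skew. These conditions are linear. Hence $P_\tau$ is the space of real alternating forms on $U_\tau$ for which $\iota$ and all elements of $\mathfrak s_\tau$ are skew.

*Step 1: each $P_\tau$ contains a positive form.* Give $U_\tau\subseteq V_{\mathbb R}\oplus V_{\mathbb R}$ the inner product induced by $\langle\ ,\ \rangle$. The operators $\iota$ and $J'$ are skew for it. Put
$$\beta_\tau(u,v):=\langle J'u,v\rangle.$$
This form is alternating, and $\beta_\tau(u,J'u)>0$ for $u\ne0$.

Any operator that is skew for the inner product and commutes with $J'$ is skew for $\beta_\tau$. This applies to $J'$ and to $\iota$. For compact $\tau$ it also applies to the elements of $\mathfrak s_\tau$, since they are skew for $\psi$ and commute with $J$ and $\iota$. For noncompact $\tau$, the form $\beta_\tau$ is the restriction of $\psi\oplus\psi$, so the elements of $\mathfrak s_\tau$ are again skew. In both cases $\beta_\tau\in P_\tau$.

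*Step 2: $J'$ is skew for every form in $P_\tau$.* Since $\beta_\tau$ is nondegenerate, such a form can be written as $\beta_\tau(cu,v)$ with $c\in\operatorname{End}_{\mathbb R}(U_\tau)$. If $x$ is skew for both forms, then
$$\beta_\tau(cxu,v)=-\beta_\tau(cu,xv)=\beta_\tau(xcu,v),$$
so $cx=xc$. Thus $c$ commutes with $\mathfrak s_\tau$ and $\iota$, and by Lemma 3.3 it commutes with $J'$. The claim follows because $J'$ is skew for $\beta_\tau$.

*Step 3: a polarization.* The space $P$ is dense in $P\otimes_{\mathbb Q}\mathbb R=\bigoplus_\tau P_\tau$, and positive definiteness is an open condition. By Step 1 there is a $\gamma\in P$ with $\gamma_\tau(u,J'u)>0$ for all $\tau$ and all nonzero $u\in U_\tau$. The real extension of $\operatorname{Tr}_{F/\mathbb Q}\circ\gamma$ is the orthogonal sum of the forms $\gamma_\tau$. By Step 2, $\operatorname{Tr}_{F/\mathbb Q}\circ\gamma$ is therefore a polarization of $(U,J')$. Now 2.2 (a) gives an abelian variety $B$ with $\operatorname{Lie}(B)=(U_{\mathbb R},J')$ and $K\subseteq\operatorname{End}(B)\otimes\mathbb Q$.

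*Step 4: properties (a) and (b).* Let $\tau$ be compact. The subspace of $\operatorname{Lie}(B)$ on which $F$ acts through $\tau$ is $U_\tau$. On it $\iota=J'$ is multiplication by $i$. So the embedding $K\to\mathbb C$ that extends $\tau$ and sends $\iota$ to $-i$ does not occur. This proves (a).

Let $\rho$ be the composite
$$\mathfrak h\hookrightarrow\mathfrak h_F\twoheadrightarrow\mathfrak s\longrightarrow\operatorname{End}_{\mathbb Q}(U),$$
where the middle map is the projection along the complementary ideal. For $x=\sum_\tau x_\tau\in\bigoplus_\tau\mathfrak s_\tau=\mathfrak h_{\mathbb R}$, the operator $\rho(x)$ acts on $U_\tau$ as $x_\tau$. Each $\mathfrak s_\tau$ is simple and acts nontrivially on $U_\tau$, so $\rho$ is injective.

On $U_\tau$ the identity in (b) reads $[J,x_\tau]=[J',x_\tau]$. For noncompact $\tau$ it holds because $J'=J$ there. For compact $\tau$ both sides vanish. $\square$

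## §4. Proof of Theorem 1.2, an example, and an application

We first deduce Theorem 1.2 from Theorem 3.1. We then illustrate the construction and pass to integral models.

**4.1. Proof of Theorem 1.2.** We prove the conclusion of the theorem whenever the group $G$ of Subsection 2.1 has compact factors. The theorem itself is the case $G=H_A$.

Choose a finite extension $E_1\subset\mathbb C$ of $E$ over which $A$ has semiabelian reduction everywhere. Let $L$ be the completion of $E_1$ at a finite place, and let $\ell$ be a prime different from its residue characteristic. Let $I\subseteq\operatorname{Gal}(\overline L/L)$ be the inertia group.

The fields $\overline L$ and $\mathbb C$ are algebraically closed and have the same transcendence degree over $E_1$. We identify them by an isomorphism over $E_1$. The rational $\ell$-adic Tate module of $A_L$ is then $V_{\mathbb Q_\ell}$. Write $\sigma_A$ for the action of $\sigma\in I$ on it. By 2.2 (b), every $\sigma_A$ is unipotent.

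Let $\mathfrak h$ be a simple ideal of $\mathfrak g$. We claim:

$(*)$ *For all $\sigma$ in some open subgroup of $I$, the operator $\sigma_A$ centralizes $\mathfrak h_{\mathbb Q_\ell}$.*

Take $B$, $U$, $J'$ and $\rho$ from Theorem 3.1. Since $\mathbb C=\overline L$, the variety $B$ and its endomorphisms are defined over a finite extension of $L$. By 3.1 (a) and Lemma 2.4, it has potentially good reduction. So an open subgroup of $I$ acts trivially on $U_{\mathbb Q_\ell}$.

Consider the graph of $\rho$, viewed as a space of block diagonal operators:
$$\Gamma:=\{(x,\rho(x)):x\in\mathfrak h\}\subseteq\operatorname{End}_{\mathbb Q}(V\oplus U).$$
The complex structure of $A_{\mathbb C}\times B$ is $\tilde J:=(J,J')$, and 3.1 (b) gives $[\tilde J,\Gamma_{\mathbb R}]\subseteq\Gamma_{\mathbb R}$. Every nonzero $a+b\tilde J$ is a real multiple of some $\exp(t\tilde J)$, and so normalizes $\Gamma_{\mathbb R}$. The normalizer of $\Gamma$ is an algebraic group over $\mathbb Q$. It therefore contains $H_{A\times B}$.

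Now apply 2.2 (d) to $A\times B$. For all $\sigma$ in a small enough open subgroup of $I$, the action of $\sigma$ on $(V\oplus U)_{\mathbb Q_\ell}$ is $(\sigma_A,1)$ and normalizes $\Gamma_{\mathbb Q_\ell}$. Thus
$$(\sigma_Ax\sigma_A^{-1},\rho(x))\in\Gamma_{\mathbb Q_\ell}\qquad\text{for all }x\in\mathfrak h_{\mathbb Q_\ell}.$$
As $\rho$ is injective, $\sigma_Ax\sigma_A^{-1}=x$. This proves $(*)$.

Apply $(*)$ to each of the finitely many simple ideals of $\mathfrak g$, and apply 2.2 (d) to $A$. For all $\sigma$ in some open subgroup of $I$, the element $\sigma_A$ lies in $G(\mathbb Q_\ell)$ and centralizes $\mathfrak g_{\mathbb Q_\ell}$. It is then central in the connected reductive group $G_{\mathbb Q_\ell}$, hence semisimple. Being also unipotent, it equals $1$.

So $I$ acts through a finite group of unipotent operators, and such a group is trivial in characteristic zero. By 2.2 (b), $A_L$ has good reduction. The place was arbitrary, so the Néron model of $A_{E_1}$ is an abelian scheme. $\square$

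**4.2. Example.** Let $A$ be a fourfold of Mumford's type, as studied in [16]. Here $\mathfrak g$ is simple and $F$ is a cubic field with two compact embeddings. The space $V_{\mathbb C}$ is the tensor product of the standard representations of the three factors of $\mathfrak g_{\mathbb C}\cong\mathfrak{sl}_2^{\,3}$.

Since $\operatorname{End}(A_{\mathbb C})=\mathbb Z$, Lemma 2.4 does not apply to $A$ itself. The construction gives $M=V_F$ and $\dim B=24$. The three conjugate pairs of embeddings of $K$ occur in $\operatorname{Lie}(B)$ with multiplicities $(4,4)$, $(8,0)$ and $(8,0)$. Either zero forces potentially good reduction of $B$, and hence of $A$.

For the application, let $(G,X)$ be a Shimura pair embedded in the Siegel pair of a symplectic space $(V,\psi)$ of dimension $2g$. Fix a self-dual lattice in $V$ and an integer $N\ge3$. Let $R$ be the ring of integers of the reflex field with $N$ inverted.

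Let $\mathcal A$ be the quasi-projective moduli scheme over $R$ of principally polarized abelian schemes of relative dimension $g$ with symplectic similitude level-$N$ structure ([15], Chapter 7). Let $\mathrm{Sh}$ be the canonical model of the Shimura variety of $(G,X)$ whose level is the intersection of $G(\mathbb A_f)$ with the principal congruence subgroup of level $N$. It is smooth, and finite over the generic fibre of $\mathcal A$ (see [2]). Let $\mathcal N$ be the normalization of $\mathcal A$ in $\mathrm{Sh}$.

**4.3. Corollary** (cf. [20], Corollary 4.3)**.** *If $G$ has compact factors, then $\mathcal N$ is finite over $\mathcal A$ and projective over $R$.*

*Proof.* Finiteness holds because $\mathcal A$ is excellent. So $\mathcal N$ is flat and quasi-projective over $R$, with generic fibre $\mathrm{Sh}$. Embed it as a dense open subscheme of a projective $R$-scheme $\overline{\mathcal N}$. Suppose that the complement contains a closed point $z$, and let $p$ be its residue characteristic.

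The punctured spectrum of a Noetherian local ring is Jacobson ([7], 10.5.9). Hence $z$ lies on a one-dimensional integral closed subscheme whose generic point belongs to the dense open subscheme $\mathcal N[1/p]$. Its function field is a number field $E$. Normalizing gives a discrete valuation ring $O$ with fraction field $E$ and a morphism $f:\operatorname{Spec}O\to\overline{\mathcal N}$. This morphism sends the closed point to $z$ and the generic point into $\mathrm{Sh}$.

Let $A$ be the resulting abelian variety over $E$, and embed $E$ in $\mathbb C$ over the reflex field. The homology of $A$ can be identified with $V$ so that its Hodge structure belongs to $X$. Then $\psi$ or $-\psi$ is a polarization, and $H_A\subseteq G$. By Subsection 4.1, after enlarging $E$ and $O$, the variety $A$ extends to an abelian scheme over $O$.

The principal polarization and the level structure extend too, and give an $O$-point of $\mathcal A$. Since $\mathcal N\to\mathcal A$ is finite, $f|_{\operatorname{Spec}E}$ extends to an $O$-point of $\mathcal N$. This extension equals $f$, because $\overline{\mathcal N}$ is separated. Thus $z\in\mathcal N$, a contradiction. $\square$

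## References

[1] S. Bosch, W. Lütkebohmert, and M. Raynaud, *Néron models*, Ergeb. Math. Grenzgeb. (3) **21**, Springer, 1990.

[2] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki, Exp. 389, Lecture Notes in Math. **244**, Springer, 1971, 123–165.

[3] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. **33**, Part 2, Amer. Math. Soc., 1979, 247–289.

[4] P. Deligne, *Hodge cycles on abelian varieties*, Lecture Notes in Math. **900**, Springer, 1982, 9–100.

[5] M. Demazure, A. Grothendieck, et al., *Schémas en groupes II* (SGA 3), Lecture Notes in Math. **152**, Springer, 1970.

[6] B. van Geemen, *Half twists of Hodge structures of CM-type*, J. Math. Soc. Japan **53** (2001), 813–833; arXiv:math/0008076.

[7] A. Grothendieck, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS **28** (1966).

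[8] A. Grothendieck et al., *Groupes de monodromie en géométrie algébrique I* (SGA 7), Lecture Notes in Math. **288**, Springer, 1972.

[9] S. Kudla, M. Rapoport, and T. Zink, *On the $p$-adic uniformization of unitary Shimura curves*, arXiv:2007.05211.

[10] K.-W. Lan, *Elevators for degenerations of PEL structures*, Math. Res. Lett. **18** (2011), 889–907.

[11] D. U. Lee, *A proof of a conjecture of Yasuo Morita*, Bull. London Math. Soc. **44** (2012), 861–870.

[12] K. Madapusi Pera, *Toroidal compactifications of integral models of Shimura varieties of Hodge type*, Ann. Sci. Éc. Norm. Supér. (4) **52** (2019), 393–514; arXiv:1211.1731.

[13] Y. Morita, *On potential good reduction of abelian varieties*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **22** (1975), 437–447.

[14] D. Mumford, *Abelian varieties*, Oxford Univ. Press, 1970.

[15] D. Mumford, J. Fogarty, and F. Kirwan, *Geometric invariant theory*, third edition, Springer, 1994.

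[16] R. Noot, *Abelian varieties with $\ell$-adic Galois representation of Mumford's type*, J. reine angew. Math. **519** (2000), 155–169.

[17] F. Paugam, *Galois representations, Mumford–Tate groups and good reduction of abelian varieties*, Math. Ann. **329** (2004), 119–160; erratum, **332** (2005), 937.

[18] I. Satake, *Holomorphic imbeddings of symmetric domains into a Siegel space*, Amer. J. Math. **87** (1965), 425–461.

[19] J.-P. Serre and J. Tate, *Good reduction of abelian varieties*, Ann. of Math. (2) **88** (1968), 492–517.

[20] A. Vasiu, *Projective integral models of Shimura varieties of Hodge type with compact factors*, J. reine angew. Math. **618** (2008), 51–75; arXiv:math/0408421.
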